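\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Validity of the Sieve Bootstrap\\ for Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the bootstrap central limit theorem of Paparoditis (2018) for functional finite Fourier transforms. The observed process and the fitted autoregression are both written as a white noise plus a coboundary. The Yule--Walker equations force the two noises to be close, and this reduces the theorem to the i.i.d.\ bootstrap. Consistency of the autoregressive coefficients is not needed, three of the original hypotheses are dropped, and the covariance operators converge in trace norm. The original statement needs one correction: its proof uses a bound on an inverse covariance matrix which its hypotheses do not imply, and a counterexample shows that the statement is false as printed. We prove it for the Yule--Walker estimator under a much weaker form of that bound. We also prove it with no additional hypothesis when a vanishing ridge is added to nearly singular Yule--Walker systems.

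\medskip\noindent
{\it MSC:} Primary 62M10, 62M15; secondary 62G09.\\
{\it Keywords:} Bootstrap, coboundary, Fourier transform, principal components, Yule--Walker equations.
\end{abstract}

\section{Introduction}

Sample means and finite Fourier transforms of weakly dependent functional time series are asymptotically Gaussian; see Cerovecki and H\"ormann (2017). The covariance of the limit is an unknown operator to which all lags contribute, which makes resampling attractive. Politis and Romano (1994) and Dehling et al.\ (2015) resample blocks, and Rademacher et al.\ (2026) work in the frequency domain. The autoregressive sieve bootstrap goes back to Kreiss (1988) and B\"uhlmann (1997); see also Kreiss et al.\ (2011) and Meyer and Kreiss (2015). Paparoditis (2018) extended it to functional data by fitting an autoregression of growing order $p$ to a growing number $m$ of estimated principal component scores. His main result, Theorem 4.1 of that paper, states that this bootstrap reproduces the law and the covariance operator of the Fourier transform.

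The original proof follows the autoregressive and moving average coefficients through several approximations. It uses spectral factorization, Baxter's inequality, bounds for determinants and adjugates, Cauchy estimates, two intermediate bootstrap processes and a central limit theorem for dependent functional data. The extension to partial sum processes by Paparoditis et al.\ (2024) builds in part on the same results. We know of no other proof.

In this paper the coefficients are not studied at all. Consider frequency zero. The process has a decomposition $X_t=D_t-(W_t-W_{t-1})$ with $D_t$ orthogonal to the linear past. Division of polynomials gives a decomposition of the same form for the fitted autoregression, and there the Yule--Walker equations supply the orthogonality. The difference of the two noises is thus, up to small errors, a coboundary $R_t-R_{t-1}$ orthogonal to $R_{t-1}$. Since $R_t$ and $R_{t-1}$ have equal norms, Pythagoras' theorem makes such a coboundary vanish. What remains is the bootstrap of a sum of i.i.d.\ variables.

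The theorem cannot be proved exactly as printed, because its hypotheses allow the Yule--Walker system to be almost singular. Proposition~\ref{pr.counter} gives a process which satisfies all of them and for which both conclusions fail. The original proof excludes this possibility through a bound that does not follow from the hypotheses; see Remark~\ref{re.gap}. Theorem~\ref{th.main} establishes both conclusions for the original procedure whenever that bound holds, and under a considerably weaker condition. It also establishes them under the printed hypotheses alone if nearly singular systems are regularized.

Several ingredients are borrowed. The decomposition of $X_t$ is that of Gordin (1969), with linear projections in place of conditional expectations. Its polynomial counterpart is due to Beveridge and Nelson (1981); see also Phillips and Solo (1992). Park (2002) and Chang et al.\ (2006) applied it to finite dimensional sieve bootstraps, together with consistency of the coefficients, and theirs is the closest earlier approach. Our comparison of the two decompositions follows the pattern of the lemma of C\'ea (1964) on Galerkin approximation. The identity behind it appears for temporal difference learning in Liu and Olshevsky (2020), who build on Ollivier (2018). The final coupling is that of Bickel and Freedman (1981).

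Section 2 contains the set-up and the decomposition of the process. Section 3 recalls the procedure and decomposes the fitted autoregression. Section 4 states the theorem and the counterexample, and Section 5 contains the complete proof of the theorem. The counterexample, on which that proof does not depend, is constructed in the Supplement.

\section{The Functional Process}

\subsection{The functional set-up}
Let $\HH=L^2([0,1],\R)$, with complexification $\HH_\C$, and put $x\otimes y=\langle\cdot,y\rangle x$. The operator, Hilbert--Schmidt and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_{\tr}$. For a random element, $\|Y\|_q=(E\|Y\|^q)^{1/q}$. The letter $C$ stands for constants that depend only on the process. Assumptions 1--4 are those of Paparoditis (2018), with his parameter $r$ equal to $2$.

\medskip\noindent
{\bf Assumption 1} \ The $\HH$-valued process $X_t=f(\varepsilon_t,\varepsilon_{t-1},\ldots)$ is driven by i.i.d.\ variables $\varepsilon_t$, has mean zero, and satisfies $\|X_0\|_4<\infty$ and $\sum_k\nu_k<\infty$. Here $\nu_k=\|X_t-X_t^{(k)}\|_4$, and $X_t^{(k)}$ is obtained by replacing all $\varepsilon_s$, $s\le t-k$, by independent copies.

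\medskip
Such a process is ergodic and purely nondeterministic. Let $C_h=E\,X_h\otimes X_0$. Since $X_h^{(k)}$ is independent of $X_0$ for $k\le h$,
\begin{equation}\label{eq.Ch}
\|C_h\|_{HS}\le C\nu_k,\qquad 1\le k\le h .
\end{equation}
In particular, the spectral density operator $\FF_\omega=(2\pi)^{-1}\sum_hC_he^{-ih\omega}$ exists.

\medskip\noindent
{\bf Assumption 2} \ $\sum_h(1+|h|)^2\|C_h\|_{HS}<\infty$.

\medskip\noindent
{\bf Assumption 3} \ $\FF_\omega$ is injective for every $\omega\in[0,\pi]$.

\medskip
Let $\lambda_1>\lambda_2>\cdots>0$ be the eigenvalues of $C_0$ and $v_1,v_2,\ldots$ the corresponding orthonormal basis. We write $P$ for the projection onto the span of $v_1,\ldots,v_m$ and $\xi_t=(\langle X_t,v_j\rangle)_{j\le m}$ for the vector of scores.

\subsection{Coboundary representation}
Fix $\omega\in[0,\pi]$. Let $B$ be the backshift and put
\[
z=e^{-i\omega},\qquad L=\bar zB,\qquad S_n(\omega)=\sum_{t=1}^nz^tX_t .
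\]
A sequence of the form $(1-L)Y_t$ is called a coboundary. Its Fourier transform telescopes:
\begin{equation}\label{eq.tel}
\sum_{t=1}^nz^t(1-L)Y_t=z^nY_n-Y_0 .
\end{equation}
A {\it filter} is a polynomial $a(B)=\sum_{j\ge0}a_jB^j$ whose coefficients are Hilbert--Schmidt operators on $\HH_\C$. We put $|a|^2=\sum_j\|a_j\|_{HS}^2$. The linear past $\MM_t$ is the mean square closure of the set of all $a(B)X_t$. It contains $X_t$, and every bounded operator on $\HH_\C$ maps it into itself.

\begin{lemma}\label{le.gordin}
Under Assumption 1 there are stationary sequences $W_t,D_t\in\MM_t$, real if $\omega\in\{0,\pi\}$, such that
\[
D_t=X_t+(1-L)W_t,\qquad E\,D_0\otimes D_0=2\pi\FF_\omega,
\]
and $KD_t\perp\MM_{t-1}$ for every bounded operator $K$. Moreover, $n^{-1}E\,S_n(\omega)\otimes S_n(\omega)\to2\pi\FF_\omega$ in trace norm.
\end{lemma}

\section{The Functional Sieve Bootstrap Procedure}

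\subsection{The bootstrap procedure}
The algorithm below contains a ridge parameter $\rho\ge0$. For $\rho=0$ it is the algorithm of Paparoditis (2018), with the Yule--Walker estimator as defined in his supplement.

\begin{itemize}
\item[] {\it Step 1}: Let $\wh v_1,\ldots,\wh v_m$ be the leading eigenfunctions of $\wh C_0=n^{-1}\sum_{t=1}^n(X_t-\overline X_n)\otimes(X_t-\overline X_n)$, and let $\wh P$ project onto their span. We identify this span with $\R^m$, so that the estimated scores are $\wh\xi_t=\wh PX_t$. Put $\wh U_t=X_t-\wh PX_t$.
\item[] {\it Step 2}: For $0\le h\le p$ let $\wh\Gamma_h=\wh\Gamma_{-h}^\top=n^{-1}\sum_{t=1}^{n-h}\wh\xi_{t+h}\wh\xi_t^\top+\rho\,1_{\{h=0\}}I_m$. Solve
\[
\sum_{j=1}^p\wh A_j\wh\Gamma_{l-j}=\wh\Gamma_l,\qquad 1\le l\le p,
\]
and put $\wh A(B)=\wh P-\sum_{j=1}^p\wh A_j\wh PB^j$.
\item[] {\it Step 3}: Draw $e_t^*$ i.i.d.\ from the residuals $\wh A(B)X_t$, $p<t\le n$, and independently draw $U_t^*$ i.i.d.\ from $\wh U_1,\ldots,\wh U_n$. Each of the two samples is first centered at its mean.
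\item[] {\it Step 4}: Let $\xi_t^*\in\R^m$ be the stationary solution of $\wh A(B)\xi_t^*=e_t^*$, and put $X_t^*=\xi_t^*+U_t^*$.
\end{itemize}

Let $\wh\gamma$ be the smallest eigenvalue of $(\wh\Gamma_{l-j})_{j,l=0}^p$. If $\wh\gamma>0$, the fitted autoregression exists and is stable; see (F1) in Section 5. Probabilities and expectations given the data are written $\PP^*$ and $E^*$.

\subsection{Some properties of the fitted autoregression}
Let $\wt C_h=\wt C_{-h}^*=n^{-1}\sum_{t=1}^{n-h}X_{t+h}\otimes X_t$ for $h\ge0$. We use two Hermitian forms on filters,
\[
\langle a,b\rangle_X=\sum_{j,l}\tr(a_jC_{l-j}b_l^*),\qquad
\langle a,b\rangle_n=\sum_{j,l}\tr(a_j\wt C_{l-j}b_l^*)+\rho\sum_j\tr(a_jb_j^*).
\]
The first equals $E\langle a(B)X_0,b(B)X_0\rangle$. Apart from the ridge term, the second equals $n^{-1}\sum_{t\in\Z}\langle a(B)X_t,b(B)X_t\rangle$ with $X_t$ replaced by zero outside $1\le t\le n$. Both forms are nonnegative, and $L$ is an isometry for both. By the Cauchy--Schwarz inequality, filters of degree at most $p$ satisfy
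\begin{equation}\label{eq.beta}
\|a\|_X\le C|a|,\qquad|\langle a,b\rangle_n-\langle a,b\rangle_X|\le\beta|a||b|,\qquad
\text{where }\ \beta=\rho+\sum_{|h|\le p}\|\wt C_h-C_h\|.
\end{equation}

Let $\VV_k$ be the space of filters $a=a\wh P$ of degree at most $k$. Then $\wh\gamma$ is the minimum of $\|a\|_n^2/|a|^2$ over $\VV_p$. Suppose that $\wh\gamma>0$ and put $\wh d(B)=\wh A(z)^{-1}\wh A(B)$, the inverse being taken on the range of $\wh P$. The polynomial $\wh d-\wh P$ vanishes at $z$ and is therefore divisible by $1-L$. Hence, for some $\wh w\in\VV_{p-1}$,
\begin{equation}\label{eq.fit}
\wh d=\wh P+(1-L)\wh w,\qquad\text{and}\qquad\langle\wh d,Lr\rangle_n=0\ \text{ for all }r\in\VV_{p-1}.
\end{equation}
The second relation restates the equations of Step 2.

We turn to the conditions on $m$ and $p$. Let $\alpha_j$ be the distance from $\lambda_j$ to the nearest other eigenvalue. For the process $\xi_t$, let $\delta_m$ be the minimum over all frequencies of the smallest eigenvalue of its spectral density. Let $A_j(m)$ be the coefficients of its best linear predictor from the infinite past, and let $A_{p,m}$ collect those of the predictor from $p$ lags. Let $\wt A_{p,m}$ be the Yule--Walker estimator computed from $\xi_1,\ldots,\xi_n$, and let $\|\cdot\|_F$ be the Frobenius norm.

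\medskip\noindent
{\bf Assumption 4} \ As $n\to\infty$, $m=m(n)\to\infty$, $p=p(n)\to\infty$, and
\begin{enumerate}
\item[(i)] $m^3=O(p)$;
\item[(ii)] $p^7n^{-1/2}\lambda_m^{-2}\big(\sum_{j\le m}\alpha_j^{-2}\big)^{1/2}\to0$;
\item[(iii)] $\delta_m^{-1}\sum_{j>p}j^2\|A_j(m)\|_F\to0$;
\item[(iv)] $m^4p^2\|\wt A_{p,m}-A_{p,m}\|_F=O_P(1)$.
\end{enumerate}
Our proof uses only the following consequence of (i) and (ii):
\begin{equation}\label{eq.rate}
m,p\to\infty,\qquad mp^3/\sqrt n\to0,\qquad\sqrt n\,\alpha_m\to\infty .
\end{equation}
It remains to specify $\rho$. Let $\gamma$ be the smallest eigenvalue of the covariance matrix $G_{p+1}$ of $(\xi_0,\ldots,\xi_p)$.

\medskip\noindent
{\bf Assumption 5} \ One of the following holds:
\begin{enumerate}
\item[(a)] $\rho=0$ and $\gamma^{-1}\big(pn^{-1/2}+n^{-1}\alpha_m^{-2}\big)\to0$;
\item[(b)] $\rho$ is the smallest nonnegative number for which $\wh\gamma\ge p/\sqrt n$.
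\end{enumerate}

\begin{remark}\label{re.gap}
Alternative (b) places no restriction on the process. Given Assumption 4(ii), the limit in (a) holds as soon as $\gamma^{-1}=O(p^6\lambda_m^{-3})$, because $\alpha_m\le\lambda_m$. The proof of Lemma 6.3 of Paparoditis (2018) uses the much stronger bound
\[
\|G_p^{-1}\|_F=O(\sqrt m\,\lambda_m^{-1}+p).
\]
Thus (a) covers every case in which that step of the original proof is valid. The bound is deduced there from the claim that the inverse prediction error covariances of $\xi_t$ are bounded uniformly in $m$. This cannot be so, since these covariances are at most ${\rm diag}(\lambda_1,\ldots,\lambda_m)$ and $\lambda_m\to0$.
\end{remark}

The next lemma collects the sampling estimates. Its last assertion also shows that, under (a), the rule in (b) selects $\rho=0$ with probability tending to one.

\begin{lemma}\label{le.sample}
Under Assumptions 1, 3 and 5 and (\ref{eq.rate}),
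\[
\beta=O_P(p/\sqrt n),\qquad\|\wh P-P\|=o_P(1),\qquad\frac1n\sum_{t=1}^n\|\wh U_t\|^2=o_P(1),\qquad\PP(\wh\gamma\ge p/\sqrt n)\to1 .
\]
\end{lemma}

The main step is the comparison of (\ref{eq.fit}) with Lemma~\ref{le.gordin}.

\begin{proposition}\label{pr.key}
Under the same conditions,
\[
\frac1n\sum_{t=p+1}^n\|\wh d(B)X_t-D_t\|^2=o_P(1)\qquad\text{and}\qquad\|\wh w\|_n^2=o_P(n).
\]
\end{proposition}

\section{Bootstrap Validity}

\subsection{Functional finite Fourier transform}
Let $\mathcal N_\omega$ be the centered Gaussian law on $\HH_\C$ with covariance $2\pi\FF_\omega$, circularly symmetric for $0<\omega<\pi$ and real for $\omega\in\{0,\pi\}$. As in the original theorem, we suppose that
\begin{equation}\label{eq.clt}
n^{-1/2}S_n(\omega)\Rightarrow\mathcal N_\omega .
\end{equation}
By Cerovecki and H\"ormann (2017) this holds under Assumption 1. Put $S_n^*(\omega)=\sum_{t=1}^nz^tX_t^*$, and let ${\rm dist}$ be any metric for weak convergence on $\HH_\C$.

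\begin{theorem}\label{th.main}
Let $\omega\in[0,\pi]$, and suppose that (\ref{eq.clt}) and Assumptions 1, 3 and 5 hold. Let $m$ and $p$ satisfy Assumption 4(i),(ii), or merely (\ref{eq.rate}). Then, in probability,
\begin{enumerate}
\item[(i)] ${\rm dist}\big(\mathcal L(n^{-1/2}S_n(\omega)),\ \mathcal L(n^{-1/2}S_n^*(\omega)\mid X_1,\ldots,X_n)\big)\to0$;
\item[(ii)] $n^{-1}\|E^*S_n^*(\omega)\otimes S_n^*(\omega)-E\,S_n(\omega)\otimes S_n(\omega)\|_{\tr}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumptions 2, 4(iii) and 4(iv) are not needed. Assertion (ii) implies the original one, which is stated in Hilbert--Schmidt norm. The case $\omega=0$ is the bootstrap central limit theorem for the sample mean.
\end{remark}

\subsection{Nearly singular Yule--Walker systems}
Assumption 5 cannot be removed, even if all the other original hypotheses are restored.

\begin{proposition}\label{pr.counter}
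Let $\omega\in[0,\pi]$ be a rational multiple of $\pi$, and let $\rho=0$. There are a bounded process and sequences $m(n)$, $p(n)$ satisfying Assumptions 1--4, and sample sizes $n_k\to\infty$, with the following property. With probability tending to one as $k\to\infty$, the bootstrap for $n=n_k$ is well defined and there is a unit vector $\wh v$ such that
\begin{equation}\label{eq.fail}
\PP^*\big(n^{-1/2}|\langle S_n^*(\omega),\wh v\rangle|>\sqrt k/2\big)>1/2 .
\end{equation}
In particular, both conclusions of Theorem~\ref{th.main} fail.
\end{proposition}

In the example one score is almost a lagged copy of another. After the two cancel, what remains of the estimated scores comes from the error in the eigenfunctions. This error depends on future observations, and the autoregression uses it as a regressor.

\section{Auxiliary Results and Proofs}

Besides the ergodic theorem and the Lindeberg central limit theorem, we use three classical facts.

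\begin{itemize}
\item[(F1)] (Whittle (1963); see also Morf et al.\ (1978).) Let the block Toeplitz matrix $(\Gamma_{l-j})_{j,l=0}^p$ be positive definite, and let $a(B)=I-\sum_jA_jB^j$ solve its Yule--Walker equations. Then $\det a$ has no zero in the closed unit disc. The stationary autoregression with this polynomial and with noise covariance $\Sigma=\sum_{j,l}a_j\Gamma_{l-j}a_l^\top$ has autocovariances $\Gamma_0,\ldots,\Gamma_p$ at lags $0,\ldots,p$.
\item[(F2)] (Davis and Kahan (1970).) Let $K,K'$ be nonnegative compact operators, and let the $m$th and $(m+1)$th eigenvalues of $K$ differ by at least $\alpha>2\|K-K'\|$. Then the projections onto their $m$ leading eigenvectors differ in norm by at most $2\|K-K'\|/\alpha$.
\item[(F3)] (Bickel and Freedman (1981), Section 8.) For square integrable laws on a separable Hilbert space, let $d_2$ be the infimum of $\|Y-Y'\|_2$ over all couplings. The infimum is attained and $d_2$ is a metric. Convergence in $d_2$ is equivalent to weak convergence together with convergence of $E\|Y\|^2$.
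\end{itemize}

We also use the elementary inequality
\begin{equation}\label{eq.trace}
\|E\,Y\otimes Y-E\,Y'\otimes Y'\|_{\tr}\le\|Y-Y'\|_2\,(\|Y\|_2+\|Y'\|_2),
\end{equation}
and two identities which hold for any isometry $L$, as one sees by expanding:
\begin{equation}\label{eq.iso}
\|(1-L)r\|^2=-2\,{\rm Re}\,\langle(1-L)r,Lr\rangle,\qquad
\langle(1-L)y,Lr\rangle=-\langle y,(1-L)r\rangle .
\end{equation}

\medskip\noindent
{\bf Proof of Lemma~\ref{le.gordin}:} \ Let $\Pi_t$ be the orthogonal projection onto $\MM_t$. Since $X_k^{(k)}$ is centered and independent of $(X_s)_{s\le0}$, we have $\|\Pi_0X_k\|_2\le\nu_k$. Hence $W_t=\sum_{k\ge1}z^k\Pi_tX_{t+k}$ converges in mean square. It satisfies $LW_t=\Pi_{t-1}(X_t+W_t)$, so that
\[
D_t=X_t+(1-L)W_t=(1-\Pi_{t-1})(X_t+W_t)\perp\MM_{t-1}.
\]
The same holds for $KD_t$, because $K^*\MM_{t-1}\subset\MM_{t-1}$. In particular $E\,D_t\otimes D_s=0$ for $s\ne t$. As $\MM_t$ is closed under conjugation, $W_t$ and $D_t$ are real when $z$ is real.

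By (\ref{eq.tel}), $\|S_n(\omega)-\sum_{t=1}^nz^tD_t\|_2\le2\|W_0\|_2$. So (\ref{eq.trace}) gives $n^{-1}E\,S_n(\omega)\otimes S_n(\omega)\to E\,D_0\otimes D_0$ in trace norm. The left side equals $\sum_{|h|<n}(1-|h|/n)z^hC_h$, which identifies the limit as $2\pi\FF_\omega$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Lemma~\ref{le.sample}:} \ We use the coupling argument of H\"ormann and Kokoszka (2010). For $0\le h\le p$, the covariance of $X_{k+h}\otimes X_k$ and $X_h\otimes X_0$ in the Hilbert--Schmidt inner product is
\[
c_k=E\langle X_{k+h},X_h\rangle\langle X_k,X_0\rangle-\|C_h\|_{HS}^2 .
\]
If $k>h$, replace the $\varepsilon_s$, $s\le h$, in $X_{k+h}$ and $X_k$ by the same independent copies. The expectation becomes $\|C_h\|_{HS}^2$, so H\"older's inequality gives $|c_k|\le C(\nu_k+\nu_{k-h})$. If $1\le k\le h$, make the replacement in $X_{k+h}$ only. The expectation becomes zero, and with (\ref{eq.Ch}) we get $|c_k|\le C\nu_k$. Thus $\sum_{k\ge0}|c_k|\le C$ uniformly in $h$. The bias of $\wt C_h$ is at most $Cp/n$, so $E\|\wt C_h-C_h\|_{HS}\le C/\sqrt n$. Since $\rho\le p/\sqrt n$, the bound on $\beta$ follows.

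Lemma~\ref{le.gordin} at frequency zero gives $\|\overline X_n\|^2=O_P(1/n)$. Hence $\|\wh C_0-C_0\|=O_P(n^{-1/2})$, and (F2) gives
\[
\kappa:=\|\wh P-P\|=O_P(n^{-1/2}\alpha_m^{-1})=o_P(1).
\]
The third assertion follows from $\|\wh U_t\|\le\|X_t-PX_t\|+\kappa\|X_t\|$ and $\|X_0-PX_0\|_2\to0$.

The last assertion is trivial under Assumption 5(b). Under 5(a), both $\kappa^2/\gamma$ and $\beta/\gamma$ are $o_P(1)$. For $a\in\VV_p$ we have $|a-aP|\le\kappa|a|$, and therefore
\[
\|a\|_X\ge\|aP\|_X-C\kappa|a|\ge\big(\sqrt\gamma\,(1-\kappa)-C\kappa\big)|a| .
\]
By (\ref{eq.beta}), $\wh\gamma\ge\gamma(1-o_P(1))$, and $\gamma\sqrt n/p\to\infty$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Proposition~\ref{pr.key}:} \ We work on the event $\wh\gamma\ge p/\sqrt n$, so that $M_n=(1+\beta/\wh\gamma)^{1/2}=O_P(1)$. Fix $\eta>0$ and a filter $g$ with $\|g(B)X_0-W_0\|_2<\eta$. Let $n$ be so large that $\deg g<p$, and put
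\[
d=\wh P+(1-L)g\wh P,\qquad r=\wh w-g\wh P\in\VV_{p-1},\qquad\Delta=\wh d-d=(1-L)r .
\]
The first identity in (\ref{eq.iso}), the orthogonality in (\ref{eq.fit}), and (\ref{eq.beta}) give
\begin{equation}\label{eq.cea}
\|\Delta\|_n^2=2\,{\rm Re}\,\langle d,Lr\rangle_n\le2|\langle d,Lr\rangle_X|+2\beta|d||r| .
\end{equation}

To evaluate $\langle d,Lr\rangle_X$, hold $\wh P$ and the filters fixed, and take expectations over an independent copy of the process. By Lemma~\ref{le.gordin},
\[
d(B)X_t=\wh PD_t+(1-L)Y_t,\qquad\text{where }\ Y_t=g(B)\wh PX_t-\wh PW_t .
\]
Here $\|Y_0\|_2\le\eta+o_P(1)$, because $\|\wh P-P\|=o_P(1)$ and $P\to I$ strongly. The term $\wh PD_0$ is orthogonal to $Lr(B)X_0\in\MM_{-1}$. The second identity in (\ref{eq.iso}) therefore yields
\[
|\langle d,Lr\rangle_X|=|E\langle Y_0,\Delta(B)X_0\rangle|\le(\eta+o_P(1))\,M_n\|\Delta\|_n ,
\]
where we used $\|\Delta\|_X^2\le\|\Delta\|_n^2+\beta|\Delta|^2\le M_n^2\|\Delta\|_n^2$.

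For the last term in (\ref{eq.cea}), note that $|d|\le\sqrt m+2|g|$. Also, $r$ is the part of degree less than $p$ of $(1+L+\cdots+L^{p-1})\Delta=r-L^pr$, so
\begin{equation}\label{eq.r}
|r|\le p|\Delta|\le p\,\wh\gamma^{-1/2}\|\Delta\|_n .
\end{equation}
Since $\beta|d|\,p\,\wh\gamma^{-1/2}=O_P\big((mp^3/\sqrt n)^{1/2}\big)=o_P(1)$, inequality (\ref{eq.cea}) becomes
\[
\|\Delta\|_n\le2\eta M_n+o_P(1).
\]

For $p<t\le n$ we now write
\[
\wh d(B)X_t-D_t=\Delta(B)X_t+(1-L)\big(g(B)X_t-W_t\big)-\big(1+(1-L)g(B)\big)\wh U_t ,
\]
and measure each term in the norm $(n^{-1}\sum_{t=p+1}^n\|\cdot\|^2)^{1/2}$. The first is at most $\|\Delta\|_n$. The second is at most $2\eta+o_P(1)$ by the ergodic theorem. The third is $o_P(1)$ by Lemma~\ref{le.sample}. As $\eta$ is arbitrary and $M_n$ does not depend on it, the first assertion follows. Finally, (\ref{eq.beta}) and (\ref{eq.r}) give
\[
\|\wh w\|_n^2\le(C+\beta)(|g|+|r|)^2=O_P(p\sqrt n)=o_P(n).
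\]
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{th.main}:} \ Put $D_t^*=\wh A(z)^{-1}e_t^*$ and $W_t^*=\wh w(B)\xi_t^*$. By (\ref{eq.fit}), $D_t^*=\xi_t^*+(1-L)W_t^*$, and so
\begin{equation}\label{eq.dec}
S_n^*(\omega)=\sum_{t=1}^nz^tD_t^*+\sum_{t=1}^nz^tU_t^*+W_0^*-z^nW_n^* .
\end{equation}
The covariance of $e_t^*$ is at most $n/(n-p)$ times the matrix $\Sigma$ that (F1) associates with the $\wh\Gamma_h$. Indeed, centering the residuals and omitting the boundary and ridge terms can only decrease their sum of outer products. Second moments of a linear process increase with the noise covariance, so (F1) gives
\begin{equation}\label{eq.whittle}
E^*\|a(B)\xi_0^*\|^2\le\frac n{n-p}\,\|a\|_n^2,\qquad a\in\VV_p .
\end{equation}
Thus $E^*\|W_0^*\|^2=o_P(n)$ by Proposition~\ref{pr.key}. Also $E^*\|U_0^*\|^2=o_P(1)$ by Lemma~\ref{le.sample}. Hence all terms on the right of (\ref{eq.dec}) except the first sum have conditional second moment $o_P(n)$.

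The $D_t^*$ are i.i.d.\ draws from the centered empirical law of $\wh d(B)X_t$, $p<t\le n$. By stationarity, the ergodic theorem and (F3), the empirical law of $D_{p+1},\ldots,D_n$ tends to $\mathcal L(D_0)$ in $d_2$, in probability. By Proposition~\ref{pr.key}, so does the empirical law of the $\wh d(B)X_t$. Centering two laws does not increase their $d_2$ distance, and $ED_0=0$. Given the data, we can therefore construct i.i.d.\ pairs $(D_t^*,D_t')$ with $\mathcal L(D_t')=\mathcal L(D_0)$ and $E^*\|D_1^*-D_1'\|^2=o_P(1)$. The differences $D_t^*-D_t'$ are independent and centered. With $Q_n=n^{-1/2}\sum_{t=1}^nz^tD_t'$ we obtain
\begin{equation}\label{eq.couple}
E^*\|n^{-1/2}S_n^*(\omega)-Q_n\|^2=o_P(1).
\end{equation}
The law of $Q_n$ does not depend on the data, and its covariance is $2\pi\FF_\omega$. Assertion (ii) now follows from (\ref{eq.couple}), (\ref{eq.trace}) and Lemma~\ref{le.gordin}.

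The sequence $Q_n$ is tight, since its covariance is one fixed trace class operator. Its finite dimensional projections satisfy Lindeberg's condition, because the $D_t'$ are i.i.d.\ and $|z|=1$. For $0<\omega<\pi$ their pseudo-covariances carry the factor $n^{-1}\sum_{t=1}^nz^{2t}\to0$, and for $\omega\in\{0,\pi\}$ they are real. Hence $Q_n\Rightarrow\mathcal N_\omega$. Assertion (i) follows from (\ref{eq.couple}) and (\ref{eq.clt}) on passing to almost surely convergent subsequences. \hfill$\Box$

\section*{Supplement: Proof of Proposition~\ref{pr.counter}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

{\bf Step 1: the process.} \ Identify $\HH$ with $\ell^2$. Call a finite dimensional process $Z_t=\Theta(B)e_t$ {\it elementary} if:
\begin{itemize}
\item $\Theta$ and $\Theta^{-1}$ are matrix polynomials and $\Theta(0)=I$;
\item $e_t$ is a bounded white noise with nonsingular covariance, and is a function of finitely many of the i.i.d.\ variables $\varepsilon_t,\varepsilon_{t-1},\ldots$;
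\item the covariance of $Z_0$ is diagonal with distinct entries.
\end{itemize}
We construct elementary processes $Z^{[k]}$ and sample sizes $n_k$, starting from i.i.d.\ signs $Z^{[0]}$ and $n_0=1$. All the variables introduced below for time $t$ are coded into $\varepsilon_t$.

Let $Z=Z^{[k-1]}=\Theta(B)e$ have dimension $m-2$. Choose $p=h+1\ge\max\{m^3,\deg\Theta,\deg\Theta^{-1}\}$ with $z^h=1$, and put $(m_k,p_k)=(m,p)$. Four further parameters $\theta,c,J,n$ will be chosen in this order. Take the following i.i.d.\ sequences, independent of each other and of everything before:
\begin{itemize}
\item $\tau_t$ is Bernoulli with mean $\theta$;
\item $s_t$ and $s_t'$ are symmetric on $\{-1,0,1\}$ and nonzero with probability $1/k$;
\item $\zeta_t$ and $\zeta_t'$ are coordinate vectors of $\R^N$, $N=n^3$, with independent symmetric signs, the $N$ coordinates having distinct probabilities in $[0.9/N,1.1/N]$.
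\end{itemize}
Define
\[
I_t=\prod_{j=0}^{6p}(1-\tau_{t-j}),\qquad Z_t'=\Theta(B)(I_te_t),\qquad x_t=I_ts_t,\qquad
u_t=s_t'\,\tau_{t-3p}\prod_{\substack{0\le j\le6p\\ j\ne3p}}(1-\tau_{t-j}).
\]
The factor $I_t$ ensures that
\begin{equation}\label{eq.quiet}
u_t\ne0\quad\Longrightarrow\quad Z_{t+j}'=0,\ x_{t+j}=0\ \ (|j|\le2p)\quad\text{and}\quad u_{t+j}=0\ \ (0<|j|\le2p).
\end{equation}
Put $Z^{[k]}=(\xi,T)$, where
\[
\xi_t=\big(Z_t',\ 2cx_t,\ c(x_{t-1}+n^{-4}u_t)\big)\in\R^m,\qquad
T_t=\frac1n\Big(\zeta_t'+\sum_{j=1}^J\zeta_{t-jh},\ \zeta_t\Big)\in\R^{2N}.
\]
The white noise of $Z^{[k]}$ is $(I_te_t,\,2cx_t,\,cn^{-4}u_t,\,\zeta_t'/n,\,\zeta_t/n)$. The autocovariances of $Z'$ are those of $Z$ multiplied by $EI_0$, and the new coordinates are uncorrelated with $Z'$ at all lags.

Write $\sigma^2=Ex_0^2$. We take $\theta$ small, then $c$ small, then $J\ge3$ with $4c^2\sigma^2(2J-1)>k$, and then $n=n_k>n_{k-1}$ large, so that the following hold.
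\begin{itemize}
\item[(C1)] $Z^{[k]}$ is elementary. The new coordinates have smaller variances than those of $Z'$, and the coordinates of $T$ have smaller variances than those of $\xi$. The expression in Assumption 4(ii), computed for $Z^{[k]}$, is at most $1/k$.
\item[(C2)] $EI_0\ge1-2^{-k}$ and $4c+(J+2)/n\le2^{-k}n_{k-1}^{-2}$. With probability at least $1-2^{-k}$, $Z_t'=Z_t$ for all $1\le t\le n_{k-1}$.
\item[(C3)] Each of the processes $Z'-Z$, $(\xi_{m-1},\xi_m)$ and $T$ is a function of the $\ell$ most recent $\varepsilon_t$, for some $\ell$ of its own, and has $L^4$ norm at most $2^{-k}\ell^{-3}$.
\end{itemize}
Condition (C3) can be met because the three values of $\ell$ are fixed before $\theta$, $c$ and $n$, respectively, are chosen. A last lower bound on $n_k$ is imposed in Step 5.

By (C3), $Z^{[k]}$ converges in $L^4$ to a process $X$ with $\sum_jj^2\nu_j<\infty$. This gives Assumption 1 and, by (\ref{eq.Ch}), Assumption 2. The coordinates of $X$ present at stage $k\ge1$ have the autocovariances of $Z^{[k]}$, multiplied by one constant in $[1/2,1]$. The operator $\FF_\omega$ is block diagonal with nonsingular blocks, which gives Assumption 3. For $(m,p)=(m_k,p_k)$ the true scores are the first $m$ coordinates, up to order, and they form an autoregression of order at most $p$. Hence Assumption 4(i) holds for these pairs, and the sum in 4(iii) is zero.

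The coordinates added at stage $k$ have norm at most $4c+(J+2)/n$, and the later factors $I_t$ preserve this bound. By (C2), $X$ is bounded, and with probability at least $1-2^{-k}$,
\begin{equation}\label{eq.sample}
X_t=(\xi_t,T_t,R_t),\qquad\|R_t\|\le n^{-2},\qquad1\le t\le n=n_k .
\end{equation}

In Steps 2--4 we fix $k,\theta,c,J$, let $n\to\infty$, and study samples of the form (\ref{eq.sample}). All estimates are uniform in the $R_t$, so they do not depend on later choices. We restrict attention to the event $\{x_0=x_n=0\}$, whose probability is at least $1-2/k$. Sample sequences are extended by zero outside $1\le t\le n$ and given the norm $\|a\|_n^2=n^{-1}\sum_t|a_t|^2$. On this event the extended sequences satisfy, at all times,
\begin{equation}\label{eq.rel}
2\xi_m-B\xi_{m-1}=2cn^{-4}u .
\end{equation}

\medskip\noindent
{\bf Step 2: the fit to the true scores.} \ By (\ref{eq.rel}), $\wt A_{p,m}-A_{p,m}$ is the coefficient matrix in the least squares regression of $(\Theta^{-1}(B)Z',\,2cx,\,cn^{-4}u)$ on $B\xi,\ldots,B^p\xi$. We may replace the regressors $B^j\xi_m$, $1\le j<p$, by $B^ju$ without changing the span. These new regressors are nonzero with probability tending to one. By (\ref{eq.quiet}) they are exactly orthogonal to each other, to the remaining regressors and to the responses, so their coefficients vanish. By the ergodic theorem, the Gram matrix of the remaining regressors has a nonsingular limit, and their inner products with the responses tend to zero. Hence $\wt A_{p,m}-A_{p,m}=o_P(1)$.

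\medskip\noindent
{\bf Step 3: the estimated scores.} \ The sample involves $O(n)$ of the vectors $\zeta_t,\zeta_t'$. They are mutually orthogonal with probability $1-O(n^2/N)$. In that case $T_t'=(T_t,R_t)$ satisfies
\[
\langle T_s',T_t'\rangle=n^{-2}\phi_{t-s}+O(n^{-4}),
\]
where $\phi_{jh}=(J-|j|)_++2\cdot1_{\{j=0\}}$ and $\phi$ vanishes off $h\Z$.

Partition $\wh C_0$ according to $(\xi,T')$. The block $\wh C_{11}$ tends to a positive diagonal matrix with last entries $4c^2\sigma^2$ and $c^2\sigma^2$, while $\wh C_{21}=O(n^{-1})$ and $\wh C_{22}=O(n^{-2})$. By (F2), the range of $\wh P$ is the graph of an operator $\Lambda=O_P(n^{-1})$ defined on $\R^m$. Its invariance under $\wh C_0$ reads
\[
\wh C_{21}+\wh C_{22}\Lambda=\Lambda(\wh C_{11}+\wh C_{12}\Lambda),
\]
whence $\Lambda=\wh C_{21}\wh C_{11}^{-1}+O_P(n^{-3})$. The estimated scores are therefore an invertible linear transform of
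\[
\check\xi_t=\xi_t+\Lambda^*T_t'=\xi_t+n^{-3}\wh C_{11}^{-1}\sum_{s=1}^n\phi_{t-s}(\xi_s-\overline\xi_n)+O_P(n^{-4}),
\]
uniformly in $1\le t\le n$. Put $y_t=\sum_j(J-|j|)_+x_{t+jh}$. By (\ref{eq.rel}), the sequence $q=n^3(2\check\xi_m-B\check\xi_{m-1})$ is uniformly $O_P(1)$, and
\[
\Big\|q-\frac3{2c\sigma^2}\,B(y+2x)\Big\|_n=o_P(1).
\]

Let $V$ be the complex span of the coordinates of $\check\xi,\ldots,B^{p-1}\check\xi$. Replace the generators $B^j\check\xi_m$, $0\le j\le p-2$, by $B^jq$. After a fixed linear change of generators, $V$ is spanned by $mp$ uniformly $O_P(1)$ sequences which differ by $o_P(1)$, in $\|\cdot\|_n$, from
\begin{equation}\label{eq.basis}
\text{the coordinates of }B^jZ'\ \ (0\le j<p),\qquad B^jx\ \ (0\le j\le p),\qquad B^jy\ \ (1\le j<p).
\end{equation}
Let $V_\infty$ be the span of the stationary processes (\ref{eq.basis}), with the covariance inner product. These processes are linearly independent. Indeed, $Z'$ has a nonsingular spectral density and is uncorrelated with the white noise $x$, and the latest terms $x_{t-j+(J-1)h}$ of the $y_{t-j}$ are distinct and lie after time $t$. The same holds when one more lag is included. Hence $\wh\gamma>0$ with probability tending to one, and the bootstrap is well defined.

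\medskip\noindent
{\bf Step 4: the bootstrap variance.} \ Let $\wh v$ be the normalized point of the graph of $\Lambda$ above the $(m-1)$th coordinate vector. Then $\langle X_t,\wh v\rangle=2cx_t+o_P(1)$ uniformly. By (\ref{eq.fit}), the sequence $w_n=\langle\wh w(B)X,\wh v\rangle\in V$ satisfies
\[
d_n:=\langle\wh d(B)X,\wh v\rangle=\langle X,\wh v\rangle+(1-L)w_n\perp BV .
\]
This is a square linear system for the coordinates of $w_n$ in the basis of Step 3. By the ergodic theorem its coefficients converge. After division of the unknown by $2c$, the limiting problem is
\begin{equation}\label{eq.limit}
w\in V_\infty,\qquad d=x+(1-L)w\perp BV_\infty .
\end{equation}
This problem is nonsingular. A solution of the homogeneous system has $(1-L)w=0$ by (\ref{eq.iso}), and so $w=0$, because $w$ is centered and finitely dependent.

To solve (\ref{eq.limit}), put
\[
d^{(0)}=B^hx+(1-B^h)y=\sum_{j=0}^{J-1}B^{-jh}x-\sum_{j=2}^JB^{jh}x .
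\]
The second expression shows that $d^{(0)}$ has variance $(2J-1)\sigma^2$ and is orthogonal to $B^hx$. It is also orthogonal to $B^hy$, since each of the two sums has inner product $\sigma^2J(J-1)/2$ with $B^hy$. Let $d^{(1)}$ be the projection of $d^{(0)}$ onto the span of $x,B^hx,B^hy$. Put $d^{(2)}=d^{(0)}-d^{(1)}$ and $d=d^{(1)}+Ld^{(2)}$. As $L^h=B^h$,
\[
d=x+(1-L)w\qquad\text{with}\qquad w=\sum_{j=0}^{h-1}L^j(y-x)-d^{(2)} .
\]
The unlagged $y$ cancels in $w$, so $w\in V_\infty$.

Combinations of lags of $x$ from different residue classes modulo $h$ are orthogonal. Among the generators of $BV_\infty$ built from $x$, those in class $0$ are $B^hx$ and $B^hy$, and they are orthogonal to $d^{(1)}$. Those in class $1$ are $Bx$, $B^{h+1}x$ and $B^{h+1}y$, and they are orthogonal to $Ld^{(2)}$. Thus $d$ solves (\ref{eq.limit}), and
\[
\|d\|_2^2=\|d^{(1)}\|_2^2+\|d^{(2)}\|_2^2=(2J-1)\sigma^2 .
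\]

It follows that $w_n$ and $d_n$ are uniformly $O_P(1)$, and that the empirical variance of $d_n$ over $p<t\le n$ tends to $4c^2\sigma^2(2J-1)>k$. Now take the inner product of (\ref{eq.dec}) with $\wh v$. The $U_t^*$ are orthogonal to $\wh v$, and the boundary terms are negligible by (\ref{eq.whittle}) with $a=(\wh v\otimes\wh v)\wh w$. By Lindeberg's theorem, $n^{-1/2}\langle S_n^*(\omega),\wh v\rangle$ is conditionally asymptotically Gaussian, real or circular, with variance greater than $k$. Such a variable exceeds $\sqrt k/2$ in modulus with probability greater than $0.6$.

\medskip\noindent
{\bf Step 5: conclusion.} \ By Steps 2 and 4 we can take $n_k$ so large that, with probability at least $1-3/k$, every sample of the form (\ref{eq.sample}) satisfies both (\ref{eq.fail}) and $m^4p^2\|\wt A_{p,m}-A_{p,m}\|_F\le1$. For the process $X$, both then hold with probability at least $1-3/k-2^{-k}$.

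Use $(m,p)=(m_k,p_k)$ at $n=n_k$. For each fixed pair $(m_j,p_j)$, the expressions in Assumption 4(ii) and (iv) tend to zero as $n\to\infty$, the latter in probability by the ergodic theorem. At all other sample sizes we may therefore use $(m_{j(n)},p_{j(n)})$, with $j(n)\to\infty$ so slowly that both expressions still tend to zero. Together with (C1), this gives Assumption 4 along the whole sequence. Finally, (\ref{eq.fail}) shows that the bootstrap laws along $n_k$ are not tight, and that their covariance operators have norm greater than $k/8$. \hfill$\Box$

\end{document}
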